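\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\gon}{\operatorname{gon}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Amp}{\operatorname{Amp}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\airr}{\operatorname{a.\!irr}}
\newcommand{\defi}[1]{\textsf{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ithm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Low Degree Points on Curves Without Bogomolov's Inequality}
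\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Smith and Vogt determined which pairs of integers occur as the gonality and the arithmetic degree of irrationality of a curve over a number field, and showed that the two invariants agree for sufficiently ample curves on a surface of irregularity zero. Their proofs rest on the instability of a rank two vector bundle. We give short proofs of both theorems, with the same constants, that use no stability theory. The first comes from the residue theorem, and the second from a dimension count and the Hodge index theorem.
\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $k$ and a curve $C/k$ that is \defi{nice}, meaning smooth, projective and geometrically integral. Write $C_e$ for the set of $P \in C(\bar{k})$ with $[k(P):k] \leq e$. The \defi{arithmetic degree of irrationality} $\airr_k(C)$, also called the minimum density degree \cite{KV}, is the least $e$ for which $C_e$ is infinite. Its minimum over all finite extensions of $k$ is denoted $\airr_{\bar{k}}(C)$. The \defi{gonality} $\gon_k(C)$ is the least degree of a nonconstant map $C \to \pp^1_k$, and $\gon_{\bar{k}}(C)$ is the gonality of $C_{\bar{k}}$.

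The two invariants are related by
\begin{equation}\label{range}
\gon_k(C)/2 \leq \airr_k(C) \leq \gon_k(C).
\end{equation}
The upper bound is obtained by pulling back $\pp^1(k)$, and the lower bound is due to Abramovich--Harris \cite{AH} and Frey \cite{Frey}. Smith and Vogt \cite[Theorem 1]{SV} proved that there is no other relation.

\begin{ithm}[Smith--Vogt]\label{every_value}
Let $k$ be a number field and let $\alpha, \gamma$ be positive integers. The condition $\gamma/2 \leq \alpha \leq \gamma$ is necessary and sufficient for the existence of a nice curve $C/k$ with
\begin{equation}\label{equalities}
\airr_k(C) = \airr_{\bar{k}}(C) = \alpha, \qquad \gon_k(C) = \gon_{\bar{k}}(C) = \gamma.
\end{equation}
If this condition holds, $\gamma \geq 3$, and $E/k$ is an elliptic curve of positive rank, then every smooth curve of numerical class $(\gamma,\alpha)$ on $E \times \pp^1_k$ satisfies \eqref{equalities}.
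\end{ithm}

Here a curve of class $(\gamma,\alpha)$ has degree $\gamma$ over $\pp^1$ and degree $\alpha$ over $E$. The last assertion is stated in \cite{SV} for $\gamma \geq 4$.

Debarre and Klassen \cite{DK} showed that smooth plane curves of large degree attain the upper bound in \eqref{range}. The other main result of Smith and Vogt \cite[Theorem 2]{SV} extends this to all surfaces of irregularity zero.

\begin{ithm}[Smith--Vogt]\label{regular}
On a nice surface $S/k$ with $h^1(S,\O_S) = 0$, every smooth ample curve $C/k$ satisfies
\[ \airr_k(C) \geq \min\left(\gon_k(C), \frac{C^2}{9}\right). \]
Moreover, given a very ample divisor $P$ on $S$, let $\Exc_P$ be the set of integral classes $H \in \Amp(S)$ with $H^2 \leq 9(H \cdot P - 1)$. Then
\begin{enumerate}
\item $\airr_k(C) = \gon_k(C)$ whenever $[C] \notin \Exc_P$, and
\item $\Exc_P$ meets each closed subcone of $\Amp(S)$ in a finite set.
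\end{enumerate}
\end{ithm}

By Faltings' theorem and an observation of Abramovich and Harris, both results reduce to questions about maps $\phi \colon C \to \pp^1$ of low degree, and these questions carry the difficulty. In \cite{SV} they are answered by Reider's method \cite{Reider}. One attaches to $\phi$ a rank two sheaf on the surface, shows that it is locally free, computes its Chern character by Grothendieck--Riemann--Roch, applies Bogomolov's inequality, and studies the Harder--Narasimhan filtration. Paoletti \cite{Paoletti} also extends pencils by means of Bogomolov's inequality, and Canale et al.\ \cite[\S 4]{CCC} recently adapted the proof in \cite{SV} to big and nef curves. The earlier extension theorem of Serrano \cite{Serrano} relies instead on Miyaoka's vanishing theorem.

In this paper we use neither stability nor a vanishing theorem of Kodaira type. For Theorem \ref{every_value}, the residue theorem gives one bilinear relation on a general fiber of $\phi$, and linear algebra then identifies the pencil (Proposition \ref{product_pencils}). For Theorem \ref{regular}, a dimension count produces an irreducible surface in $S \times \pp^1$ whose multiplicity along the graph of $\phi$ is large compared with its degree. The Hodge index theorem on that surface improves the ratio, and differentiating its equation then shows that the multiplicity is one. Its degree is therefore small (Proposition \ref{pencils}). This argument treats maps of degree less than $2C^2/9$. Reider's method reaches $C^2/4$, but the smaller range is exactly the one that Theorem \ref{regular} requires.

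Our contribution is the proof of these two propositions. The short deductions of the theorems from them follow \cite{AH} and \cite{SV}, and we give them in full.

\section{Abelian Translates in \texorpdfstring{$W_eC$}{We(C)}}

We work over $\cc$ in this section, and write Picard groups additively. Let $W_eC \subseteq \Pic^e C$ be the closed subvariety of effective classes, so that $W_0C$ is a point. An \defi{abelian translate} will mean a translate of a \emph{positive-dimensional} abelian subvariety of $\Pic^0 C$. Such translates give rise to pencils by the following form of \cite[Lemma 1]{AH}, which holds over any algebraically closed field.

\begin{lem}\label{AH}
Let $C$ be a nice curve, and let $e$ be least such that $W_eC$ contains an abelian translate $A$. Then every class $L$ in the abelian translate $A + A \subseteq \Pic^{2e}C$ equals $\phi^*\O(1)$ for some map $\phi \colon C \to \pp^1$ of degree $2e$.
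\end{lem}

\begin{proof}
Let $x \in C$. By minimality, $U = A \smallsetminus (x + W_{e-1}C)$ is a dense open subset of $A$. Since $M \mapsto L - M$ is an involution of $A$, we can write $L = M + M'$ with $M, M' \in U$. Effective divisors in the classes $M$ and $M'$ avoid $x$, so $x$ is not a basepoint of $L$. Thus $L$ is basepoint-free, and two general sections define $\phi$.
\end{proof}

\subsection{Pencils of low degree}

Besides Riemann--Roch for line bundles on curves and surfaces, we need two textbook facts.

The first is the Hodge index theorem \cite[Theorem V.1.9]{Hartshorne}. If $\Lambda$ and $T$ are $\qq$-divisors on a nice surface and $\Lambda^2 > 0$, then $\Lambda^2\, T^2 \leq (\Lambda \cdot T)^2$, with equality only if $T$ is numerically a multiple of $\Lambda$.

The second describes the blowup of a smooth projective threefold along a smooth curve $\Gamma$ with normal bundle $N_\Gamma$ \cite[Chapter 4, \S 6]{GH}. If $G$ is the exceptional divisor and $B, B'$ are divisors pulled back from the threefold, then
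\begin{equation}\label{blowup}
B \cdot B' \cdot G = 0, \qquad B \cdot G^2 = -B \cdot \Gamma, \qquad G^3 = -\deg N_\Gamma.
\end{equation}

\begin{prop}\label{pencils}
Let $C$ be a nice curve on a nice surface $S$, and let $\phi \colon C \to \pp^1$ be a map of degree $d$ with $0 < d < 2C^2/9$. Put $L = \phi^*\O(1)$. Then there is a divisor $D$ on $S$ such that the class $D|_C - L$ is effective of degree less than $d/2$.
\end{prop}

\begin{proof}
Put $\sigma = \sqrt{d/C^2}$, so that $\sigma^2 < 2/9$ and $\sigma < 1/2$. Let $\Gamma \subset C \times \pp^1 \subset S \times \pp^1$ be the graph of $\phi$, and let $\I$ be its ideal sheaf on $S \times \pp^1$. The normal bundle $N_\Gamma$ is an extension of $\O_C(C)$ by $\phi^*T_{\pp^1}$, which have degrees $C^2$ and $2d$.

\medskip
\noindent\textbf{Step 1: A surface containing the graph.}
For a large integer $\ell$, set
\[ a = \lfloor \sigma \ell \rfloor, \qquad b = \ell C^2, \qquad \M = \O_S(aC) \boxtimes \O(b). \]
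Since $h^2(S,aC) \leq h^0(S,K_S)$ and $a^2C^2 = \ell^2 d + O(\ell)$, Riemann--Roch on $S$ gives
\[ h^0(\M) = (b+1)\,h^0(S,aC) \geq \frac{\ell^2}{2}\, bd + O(\ell^2). \]
As $\I^r/\I^{r+1} = \Sym^r N_\Gamma^\vee$, the sheaf $\M/\I^\ell\M$ has a filtration whose quotients are line bundles on $\Gamma$ of degrees
\[ aC^2 + bd - iC^2 - 2jd \qquad (i,j \geq 0,\ i+j < \ell). \]
These degrees are at least $aC^2$, because $2d < C^2$, so the line bundles are nonspecial for large $\ell$. There are $\ell^2/2 + O(\ell)$ pairs $(i,j)$, and $\sum i = \sum j = \ell^3/6 + O(\ell^2)$. Hence Riemann--Roch on $\Gamma$ gives
\[ h^0(\M/\I^\ell\M) \leq \frac{\ell^2}{2}(\sigma \ell C^2 + bd) - \frac{\ell^3}{6}(C^2 + 2d) + O(\ell^2). \]
Subtracting and using $d = \sigma^2C^2$, we find that for large $\ell$
\[ h^0(\I^\ell\M) \geq \frac{\ell^3C^2}{6}(1-\sigma)(1-2\sigma) + O(\ell^2) > 0. \]
So some member of $|\M|$ has multiplicity at least $\ell$ along $\Gamma$.

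Each prime component $Y$ of this member has class $\O_S(D) \boxtimes \O(n)$ for some effective $D$, and has some multiplicity $\mu \geq 0$ along $\Gamma$. We have $D \cdot C \geq 0$, since $C$ is irreducible and $C^2 > 0$. Over all components, counted with their coefficients, the numbers $D \cdot C$ add up to $aC^2 \leq \sigma\ell C^2$, and the numbers $\mu$ add up to at least $\ell$. We may therefore fix a component $Y$ with
\[ \mu \geq 1 \qquad \text{and} \qquad D \cdot C \leq \sigma \mu C^2. \]
As $\sigma < 1$, this component is not $C \times \pp^1$. Thus $Y|_{C \times \pp^1} - \mu\Gamma$ is an effective divisor on $C \times \pp^1$. Its class is $(D|_C - \mu L) \boxtimes \O(n-\mu)$, so
\begin{equation}\label{effective}
n \geq \mu \qquad \text{and} \qquad D|_C - \mu L \ \text{ is effective.}
\end{equation}
In particular $D \cdot C > 0$, and our choice of $Y$ says that
\[ \tau := \frac{\mu d}{D \cdot C} \geq \sigma. \]
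We will show that $\tau > 2/3$ and $\mu = 1$. Then $D|_C - L$ is effective of degree $d/\tau - d < d/2$, as required.

\medskip
\noindent\textbf{Step 2: $\tau > 2/3$.}
Blow up $S \times \pp^1$ along $\Gamma$. Let $G$ be the exceptional divisor and $T$ the class of a fiber over $\pp^1$, and keep the letters $C$ and $D$ for the classes pulled back from $S$. The strict transform of $Y$ has class $\widetilde{Y} = D + nT - \mu G$. The degrees of $C$, $D$ and $T$ on $\Gamma$ are $C^2$, $D \cdot C$ and $d$. For $\Lambda = \tau C - G$, the formulas \eqref{blowup} therefore give
\begin{align*}
\Lambda \cdot T \cdot \widetilde{Y} &= \tau\, D \cdot C - \mu d = 0, \\
\Lambda^2 \cdot \widetilde{Y} &= -D \cdot C + n(\tau^2C^2 - d) + \mu(C^2 + 2d - 2\tau C^2).
\end{align*}
On a resolution of $\widetilde{Y}$, the class $T$ has square zero and is orthogonal to $\Lambda$. It is numerically nontrivial there because $Y$ dominates $\pp^1$. The Hodge index theorem thus forces $\Lambda^2 \cdot \widetilde{Y} \leq 0$. Dividing by $\mu C^2$, and using $n \geq \mu$ and $\tau \geq \sigma$, we obtain
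\[ 0 \;\geq\; -\frac{\sigma^2}{\tau} + (\tau^2 - \sigma^2) + (1 + 2\sigma^2 - 2\tau) \;=\; \frac{1-\tau}{\tau}\big(\tau(1-\tau) - \sigma^2\big). \]
The concave function $x(1-x)$ exceeds $\sigma^2$ at $x = \sigma$ and at $x = 2/3$, and hence on the whole interval $[\sigma, 2/3]$. So $\tau$ is not in this interval, and $\tau > 2/3$.

\medskip
\noindent\textbf{Step 3: $\mu = 1$.}
Let $t$ be an affine coordinate on $\pp^1$, and let $f \in H^0(S,D)[t]$ be an equation for $Y$. Since $Y$ is prime and dominates both factors, $f$ is a nonconstant irreducible polynomial over the function field of $S$. Hence $f' = \partial f/\partial t$ does not vanish on $Y$, and the locus $f = f' = 0$ has dimension at most one. For general $t$, the sections $f(t)$ and $f'(t)$ therefore define members of $|D|$ with no common component. As $f$ vanishes to order $\mu$ along $\Gamma$, they have multiplicities at least $\mu$ and $\mu - 1$ at each of the $d$ points of $\phi^{-1}(t)$. Together with the Hodge index theorem on $S$, this gives
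\[ \mu(\mu-1)d \;\leq\; D^2 \;\leq\; \frac{(D \cdot C)^2}{C^2} \;=\; \frac{\sigma^2}{\tau^2}\,\mu^2 d \;<\; \frac{\mu^2 d}{2}, \]
where the last inequality uses $\sigma^2 < 2/9$ and $\tau^2 > 4/9$. Thus $\mu < 2$.
\end{proof}

\begin{rem}
The statement of Proposition \ref{pencils} follows from Reider's theorem and is implicit in the proof of \cite[Theorem 2.9]{SV}. Step 1 is the auxiliary polynomial construction familiar from Diophantine approximation; an asymptotic Riemann--Roch count, for symmetric powers of a bundle, is also one ingredient in Bogomolov's proof of his inequality \cite{Bogomolov}. Step 3 is the differentiation argument that Ein--Lazarsfeld \cite{EL} and Xu \cite{Xu} used for families of singular curves.
\end{rem}

\subsection{Curves on \texorpdfstring{$E \times \pp^1$}{E x P1}}

Let $E$ be an elliptic curve, and let $C \subset E \times \pp^1$ be a smooth curve of class $(\gamma,\alpha)$, where
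\[ \gamma \geq 3 \qquad \text{and} \qquad \gamma/2 \leq \alpha \leq \gamma. \]
Thus $\O(C) = M \boxtimes \O(\alpha)$ for a line bundle $M$ of degree $\gamma$ on $E$. The curve $C$ is ample, hence connected, and the projections $\pi_1 \colon C \to E$ and $\pi_2 \colon C \to \pp^1$ have degrees $\alpha$ and $\gamma$. By adjunction, $K_C$ is the restriction of $M \boxtimes \O(\alpha-2)$.

\begin{prop}\label{product_pencils}
If $\phi \colon C \to \pp^1$ is a nonconstant map of degree $d \leq \max(\gamma - 1, 2\alpha - 2)$, then $\phi^*\O(1) \simeq \pi_2^*\O(1)$.
\end{prop}

\begin{proof}
Note that $d < 2\alpha \leq 2\gamma$. Let $Z$ be a general fiber of $\phi$, consisting of $d$ distinct points $(x_i,y_i)$. It is not a fiber of $\pi_1$: a relation $\pi_1^*x \sim \pi_1^*x'$ pushes forward to $\alpha x \sim \alpha x'$, so a pencil contains only finitely many such fibers.

Choose the coordinate on the target so that $Z$ is the polar divisor of $\phi$. The residue theorem, applied to $\phi\omega$ for the holomorphic forms $\omega = u \boxtimes v$, gives
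\begin{equation}\label{residue}
\sum_{i=1}^d \lambda_i\, u(x_i)\, v(y_i) = 0 \qquad \text{for all } u \in H^0(E,M),\ v \in H^0(\pp^1,\O(\alpha-2)).
\end{equation}
Here we have trivialized the two line bundles near $\pi_1(Z)$ and $\pi_2(Z)$, and the $\lambda_i$ are nonzero constants. Recall that any $\gamma - 1$ points of $E$ impose independent conditions on $u$, and any $\alpha - 1$ points of $\pp^1$ impose independent conditions on $v$.

Suppose that $\#\pi_1(Z) < \gamma$. For each $x \in \pi_1(Z)$, choose $u$ vanishing at every point of $\pi_1(Z)$ except $x$. Then \eqref{residue} shows that the distinct points $y_i$ with $x_i = x$ impose dependent conditions on $v$, so there are at least $\alpha$ of them. Hence $Z$ is a union of fibers of $\pi_1$. As $d < 2\alpha$, it is a single fiber, which we have excluded. If instead $\#\pi_2(Z) < \alpha$, the same argument with the factors exchanged shows that $Z$ is a fiber of $\pi_2$, and we are done.

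It remains to rule out the case $\#\pi_1(Z) \geq \gamma$ and $\#\pi_2(Z) \geq \alpha$. Here $d \geq \gamma$, so $3 \leq d \leq 2\alpha - 2$ and $\alpha \geq 3$. The number $\#\pi_1(Z)$ is the degree over $\pp^1$ of the image of $(\pi_1,\phi)$, so it divides $d$. Since $d < 2\gamma$, it equals $d$; that is, the $x_i$ are distinct. Let $U, V \subseteq \cc^d$ be the spaces of vectors $(u(x_i))$ and $(v(y_i))$. Then
\[ \dim U = \gamma - h^0\big(M - \textstyle\sum x_i\big) \geq \min(d-1,\gamma), \qquad \dim V = \alpha - 1. \]
By \eqref{residue}, these spaces are orthogonal for a nondegenerate form, so $\dim U + \dim V \leq d$. But both $d + \alpha - 2$ and $\gamma + \alpha - 1$ are greater than $d$.
\end{proof}

\begin{cor}\label{product}
The curve $C$ has gonality $\gamma$, and $W_eC$ contains no abelian translate for $e < \alpha$.
\end{cor}

\begin{proof}
Since $\pi_2$ has degree $\gamma$, Proposition \ref{product_pencils} excludes maps of smaller degree. Suppose that $A \subseteq W_eC$ is an abelian translate, with $e < \alpha$ least. By Lemma \ref{AH} and Proposition \ref{product_pencils}, every point of $A + A$ equals $\pi_2^*\O(1)$, contradicting $\dim A > 0$.
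\end{proof}

\subsection{Curves on surfaces of irregularity zero}

The next result is \cite[Theorem 2.9]{SV} when $C$ is ample, and appears in \cite[\S 4]{CCC} when $C$ is big and nef. We deduce it from Proposition \ref{pencils} by the countability argument of \cite{SV}. A plane cubic shows that the constant $9$ cannot be lowered.

\begin{thm}\label{geometric}
Let $C$ be a nice curve on a nice surface $S$ with $h^1(S,\O_S) = 0$. If $W_eC$ contains an abelian translate, then $C^2 \leq 9e$.
\end{thm}

\begin{proof}
We may take $e$ least. Let $A \subseteq W_eC$ be an abelian translate, and suppose that $C^2 > 9e$. Lemma \ref{AH} and Proposition \ref{pencils}, with $d = 2e$, show that $A + A$ is covered by the closed sets
\[ D|_C - W_jC \qquad (D \in \Pic S,\ 0 \leq j < e). \]
There are only countably many of these, because $h^1(S,\O_S) = 0$. An irreducible complex variety is not a countable union of proper closed subsets, so one of them contains $A + A$. Then $D|_C - (A + A)$ is an abelian translate in $W_jC$ with $j < e$, a contradiction.
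\end{proof}

\section{Arithmetic Consequences}

We return to a number field $k$, and fix an embedding $\bar{k} \subset \cc$. As in \cite{SV}, the passage from geometry to arithmetic is made by the following theorem.

\begin{thm}[Faltings {\cite[Theorem 1]{Faltings}}]\label{faltings}
Let $X$ be a closed subvariety of an abelian variety over $k$. If $X_{\bar{k}}$ contains no translate of a positive-dimensional abelian subvariety, then $X(k)$ is finite.
\end{thm}

\begin{lem}\label{reduction}
Let $C/k$ be a nice curve. If $e < \gon_k(C)$ and $C_e$ is infinite, then $W_jC_{\bar{k}}$ contains an abelian translate for some $j \leq e$.
\end{lem}

\begin{proof}
For some $j \leq e$ there are infinitely many closed points of degree $j$. No two are linearly equivalent, since they would then define a map to $\pp^1_k$ of degree $j$. So $W_jC$ has infinitely many $k$-points. Translate it into $\Pic^0C$ by one of them, and apply Theorem \ref{faltings}.
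\end{proof}

\begin{proof}[Proof of Theorem \ref{every_value}]
Suppose that $C$ satisfies \eqref{equalities}. Pulling back $\pp^1(k)$ gives $\alpha \leq \gamma$. If $\alpha < \gamma$, then Lemmas \ref{reduction} and \ref{AH} give a nonconstant map $C_{\bar{k}} \to \pp^1$ of degree at most $2\alpha$. In either case $\gamma \leq 2\alpha$.

Conversely, assume that $\gamma/2 \leq \alpha \leq \gamma$. Let $E/k$ be any elliptic curve of positive rank; the curve $y^2 + y = x^3 - x$ is one. For $(\gamma,\alpha) = (1,1)$, $(2,1)$ and $(2,2)$, take $\pp^1$, $E$ and a curve of genus $2$, respectively. The last has finitely many points over each number field by Theorem \ref{faltings}.

Now let $\gamma \geq 3$. The line bundle $\O_E(\gamma \cdot 0_E) \boxtimes \O(\alpha)$ is very ample, so Bertini's theorem provides smooth curves of class $(\gamma,\alpha)$ over $k$. Let $C$ be any smooth curve in this numerical class. By Corollary \ref{product}, and because $\pi_2$ is defined over $k$, it has gonality $\gamma$ over every field between $k$ and $\cc$. By the same corollary and Lemma \ref{reduction}, the set $(C_K)_{\alpha-1}$ is finite for each finite extension $K/k$. Finally, $C_\alpha$ contains the infinite set $\pi_1^{-1}(E(k))$. This proves \eqref{equalities}.
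\end{proof}

\begin{proof}[Proof of Theorem \ref{regular}]
A smooth ample curve is geometrically connected, and hence nice. By Lemma \ref{reduction} and Theorem \ref{geometric}, the set $C_e$ is finite whenever $e < \min(\gon_k(C), C^2/9)$. This is the stated inequality.

The ratio of two general sections of $\O_S(P)$ restricts to a nonconstant function on $C$ of degree at most $C \cdot P$. So if $[C] \notin \Exc_P$, then
\[ \gon_k(C) - 1 \leq C \cdot P - 1 < C^2/9. \]
We may therefore take $e = \gon_k(C) - 1$ above, which proves (1).

For (2), let $N$ be a closed subcone of $\Amp(S)$, and fix a norm on $\NS(S)_\rr$. The function $H^2/(H \cdot P)$ on $N \smallsetminus \{0\}$ is continuous, positive and homogeneous of degree one. The unit vectors of $N$ form a compact set, so this function is at least $c\|H\|$ for some $c > 0$. It is less than $9$ on $\Exc_P$. Hence $\Exc_P \cap N$ is a bounded subset of a lattice, and is finite.
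\end{proof}

\end{document}
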